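# Half-Entropy Relaxation Barrier of Kinetic Slush in Dissipative Rydberg Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the slowest relaxation of kinetic slush, the state grown from one seed in a dephased square array of Rydberg atoms under single-neighbor facilitation. At every finite frustration, the steady state is uniform over the $D$ loopless clusters that fit in the array. We prove that its relaxation time is $D^{1/2+o(1)}$. The barrier is therefore half of the total entropy and grows with the area; on a $64\times64$ array the relaxation time exceeds $10^{139}$ flip times. The slow states are traps whose staircase walls are pinned by the liquid they enclose. Smaller traps keep the connected spin autocorrelation above $\exp(-C\sqrt{\ln\tau})$, so in the thermodynamic limit it decays more slowly than any power law. Neither result requires frustration, and a time-averaged form of the second holds for coherent constrained dynamics with arbitrary dephasing.

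*Introduction.*— Kinetic constraints can make a system glassy without disorder [1], and dephased Rydberg gases realize them naturally [2]. Under facilitation, an atom flips only when exactly one nearest neighbor (NN) is excited. In one dimension this is the XOR-Fredrickson-Andersen model [3]. In two dimensions, Zhang and Cai found that the same rule produces loopless branching clusters and a mixture of liquid and glass [4], a quantum analogue of spin slush [5].

Wen *et al.* recently simulated the dissipative version, in which next-nearest-neighbor (NNN) interactions act as a kinetic frustration [6]. They observed heterogeneous activity and an autocorrelation plateau at strong frustration, and fast decay without frustration. These finite-time data leave open how the relaxation time scales with system size and how correlations ultimately decay. Rigorous bottlenecks are known for fragmented chains coupled to a bath [7] and for models built from group word problems [8], but those results do not cover the slush model.

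In this work, we find the relaxation time to leading exponential order and rule out power-law decay of the autocorrelation. The lower bounds come from an entropic trap, similar in spirit to arm retraction in star polymers [9], combined with a rare-region argument of the Griffiths type [10]. The matching upper bound uses the canonical-path and comparison methods for Markov chains [11,12]. All results are analytical. The longer proofs are in the Supplemental Material (SM).

*Model.*— We consider the model of Ref. [6] on a periodic square lattice of $N=L^2$ sites with occupations $n_j\in\{0,1\}$. In the rescaled time $\tau$, site $j$ flips in either direction at rate

$$\Gamma_j=\frac{\delta_{q_j,1}}{1+\eta^2s_j^2},\tag{1}$$

where $q_j$ and $s_j$ count its excited NNs and NNNs, and $0\le\eta<\infty$ is the frustration. Distances are measured in lattice steps. The constants $C,c>0$ are independent of $L$ and $\eta$ and may change between formulas. Estimates involving them assume that $L$ is large.

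We identify a configuration with its set of excited sites. A *tree* is a nonempty set whose NN graph is connected and has no loop. An allowed flip adds or removes a leaf. Every tree can be pruned to any of its subtrees, and a single excitation can move by two flips. The configurations reachable from one seed are therefore exactly the trees. Let $D$ be their number.

Because the rates are symmetric, the steady state is $\pi(T)=1/D$ for every finite $\eta$. The $\eta$-dependent correlation lengths of Ref. [6] thus describe transients of seeded growth, in line with that work's remark that its morphologies are not equilibrium phases.

The entropy is extensive. Take a comb with a tooth on every third column. Any set of mutually nonadjacent sites in the two-leg ladders between the teeth can be added as leaves. Such sets multiply by $1+\sqrt2$ per rung, so

$$\tfrac13N\ln(1+\sqrt2)-CL\le\ln D\le N\ln2.\tag{2}$$

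The steady-state density satisfies $c\le\rho\le3/4$. The upper bound holds because no plaquette is fully excited. The lower bound holds because $\ln D$ is at most $N$ times the binary entropy of $\rho$.

*Relaxation dynamics.*— The relaxation time is the inverse spectral gap,

$$\tau_{\rm rel}=\max_f\frac{\mathrm{Var}_\pi f}{\mathcal E(f)},\qquad \mathcal E(f)=\frac1D\sum_{\rm flips}\Gamma\,(\nabla f)^2.\tag{3}$$

The sum runs over unordered pairs of trees related by a flip, and $\nabla f$ is the change of $f$ across the pair. Our main result is

$$\boxed{\;\sqrt D\,e^{-CL}\le\tau_{\rm rel}\le(1+16\eta^2)\sqrt D\,e^{CN^{39/40}\ln N}.\;}\tag{4}$$

By Eq. (2), $\ln\tau_{\rm rel}/\ln D\to1/2$ at every fixed $\eta$. By contrast, unconstrained Glauber dynamics with bounded finite-range interactions relaxes within a time $e^{O(L)}$ in two dimensions, even in an ordered phase [13]. We derive the two bounds in turn.

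*Spatial structure of the slow states.*— A site with two neighbors in a tree can never be added to it. A diagonal staircase is therefore inert: no branch can grow from its sides.

Write $d=|x|+|y|$ and fix $4\le r\le L/2-2$. The sites with $d\in\{r,r+1\}$, excluding the four axial sites with $d=r+1$, form a loop. Remove $(r-1,2)$, $(r-1,1)$ and $(r,1)$, and append $(r+1,0)$ and $(r+1,1)$. Then add the mirror image under $(x,y)\mapsto(r+2-y,\,r+2-x)$.

The two halves lie within distance $r+1$ of centers that are $2r+4$ apart, except for the shared site $(r+1,1)$. They therefore form a single unbranched tree $W_r$ (Fig. 1). We call $u=(r-2,2)$ the *tip*, $v=(r-2,1)$ the *gate*, and the region $d\le r-2$ the *pocket*. The same names apply to their mirror images.

```
. . . . . . . . . # # # . . .
. . . . . . . . # # . # # . .
. . . . . . . # # . o . # # .
. . . . . . # # . o o o . # #
. . . . . . # . o o o o o . #
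. . . . . . # # . o o o . # #
. . . # # # . # u v o . # # .
. . # # . # # . . . . # # . .
. # # . o . u . . . # # . . .
# # . o o o v . . # # . . . .
# . o o o o o . # # . . . . .
# # . o o o . # # . . . . . .
. # # . o . # # . . . . . . .
. . # # . # # . . . . . . . .
. . . # # # . . . . . . . . .
```
FIG. 1. **Entropic trap for $r=4$.** The wall $W_r$ consists of the sites # and the two tips u. Each pocket (o) can be reached only through its gate v.

Let $\mathcal S_r$ be the set of trees containing $W_r$. Interior wall sites have at least two excited NNs. The system can therefore leave $\mathcal S_r$ only when a tip is a leaf.

Suppose that $u$ is a leaf, so that $v$ and $(r-1,2)$ are empty. The site $(r,1)$ and all sites other than $v$ with $d=r-1$ have two wall neighbors and are empty too. By connectivity, the pocket and $(r-1,1)$ are then empty.

Let $Z_r$ be the number of trees that consist of $v$ and some pocket sites. Any of them can be added to this configuration, and all the resulting elements of $\mathcal S_r$ are distinct. Counting both tips,

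$$\#\{\text{flips leaving }\mathcal S_r\}\le2|\mathcal S_r|/Z_r.\tag{5}$$

Since $\pi(\mathcal S_r)\le\rho\le3/4$, inserting the indicator of $\mathcal S_r$ into Eq. (3) gives

$$\tau_{\rm rel}\ge Z_r/8.\tag{6}$$

In SM Sec. I we show that the pocket entropy scales with the area, while the trap costs only a perimeter:

$$Z_r\ge e^{cr^2},\qquad\pi(\mathcal S_r)\ge e^{-Cr}.\tag{7}$$

These bounds hold for $r_0\le r\le L/4$, with $r_0$ a constant, and for $r=r_*\equiv\lfloor L/2\rfloor-2$.

At $r=r_*$ the two pockets cover all but $O(L)$ sites, so $|\mathcal S_{r_*}|\le(Z_{r_*}+1)^2e^{CL}$. Together with Eq. (7), this gives

$$Z_{r_*}\ge\sqrt D\,e^{-CL}\tag{8}$$

and proves the lower bound in Eq. (4). For $L=64$, the size used for the dynamics in Ref. [6], a direct count gives $Z_{30}\ge2^{468}$. Hence $\tau_{\rm rel}>10^{139}$ at every $\eta$.

*The half-entropy barrier.*— To exclude substantially deeper traps, we introduce an auxiliary move. A *swap* removes a site $w$ with exactly two excited NNs, which splits the tree into trees $A$ and $B$. It then adds another site $b$ that joins them into a tree again. This is a token jump in the language of graph reconfiguration [14].

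A swap can be carried out by flips: keep one piece, prune the other, and regrow it from $b$. The cost depends on which piece is kept.

Form a graph whose vertices are trees and whose edges are the pairs $\{A,B\}$ occurring in swaps. It has at most $ND$ edges. As in Ref. [15], assign each edge to an endpoint of smaller degree. A vertex that receives $k$ edges has $k$ neighbors of degree at least $k$, so $k\le\sqrt{2ND}$. We always keep the assigned piece, say $A$.

Each swap then takes at most $2N$ flips. For any intermediate tree $Y$, the kept piece is a component of $Y\setminus\{w,b\}$. Given $Y$, there are at most $N^3$ choices of $(w,b,A)$, and then at most $\sqrt{2ND}$ choices of $B$. The Cauchy-Schwarz inequality along these paths gives

$$\sum_{\rm swaps}(\nabla f)^2\le2N^4\sqrt{2ND}\sum_{\rm flips}(\nabla f)^2.\tag{9}$$

In SM Secs. II and III we prove that no extensive barrier remains once swaps are allowed:

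$$\mathrm{Var}_\pi f\le\frac{e^{CN^{39/40}\ln N}}{D}\sum_{\text{flips, swaps}}(\nabla f)^2.\tag{10}$$

Every allowed flip has $\Gamma\ge(1+16\eta^2)^{-1}$. Equations (9) and (10) therefore give the upper bound in Eq. (4).

*Dynamical heterogeneity and the autocorrelation tail.*— A trap is an arrested wall stabilized by an active interior. It controls the late behavior of the site-averaged autocorrelation $\bar A(\tau)$ of $\sigma_j^z=2n_j-1$. In the steady state, translation invariance gives

$$\delta A(\tau)\equiv\bar A(\tau)-(2\rho-1)^2=4\langle\phi,P_\tau\phi\rangle_\pi.$$

Here $P_\tau$ is the Markov propagator and $\phi=n_j-\rho$, with $j$ chosen on $W_r$.

Let $\chi$ be the indicator of $\mathcal S_r$. By stationarity and Eq. (5), a trajectory started uniformly in $\mathcal S_r$ leaves it before time $\tau$ with probability at most $2\tau/Z_r$. For $\tau\le Z_r/16$, it follows that $\langle\chi,P_\tau\phi\rangle_\pi\ge\pi(\mathcal S_r)/8$. Because $P_\tau$ is positive semidefinite,

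$$\delta A(\tau)\ge\frac{4\langle\chi,P_\tau\phi\rangle_\pi^2}{\langle\chi,P_\tau\chi\rangle_\pi}\ge\frac{\pi(\mathcal S_r)}{16}.\tag{11}$$

By Eq. (7), a radius $r=O(\sqrt{\ln\tau})$ suffices. If this radius exceeds $L/4$, we use $r_*$ and Eq. (8) instead. We obtain

$$\boxed{\;\delta A(\tau)\ge e^{-C\sqrt{\ln\tau}}\quad\text{for }2\le\tau\le\sqrt D\,e^{-CL}.\;}\tag{12}$$

As $L\to\infty$, this excludes exponential, stretched-exponential and power-law decay, even at $\eta=0$.

Equation (11) at $r=r_*$ and the bound $\delta A\le e^{-\tau/\tau_{\rm rel}}$ also show that $\int_0^\infty\delta A\,d\tau$ obeys both bounds in Eq. (4). The time scale $\sqrt D$ is thus present in a single-spin observable.

*Discussion and Conclusion.*— In summary, kinetic slush has relaxation time $D^{1/2+o(1)}$, and its autocorrelation decays more slowly than any power law. Both properties follow from the facilitation rule alone. The proofs use only that the allowed rates are symmetric and bounded above and below, so they also cover the full van der Waals tail under the hard constraint.

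These results concern the steady state and its slowest modes. Large traps are rare, and we do not claim that a typical seeded trajectory enters one. Nor do we claim that they cause the plateau simulated in Ref. [6]. Whether Eq. (12) is sharp, and whether the uniform tree ensemble is critical, remain open.

**References**

[1] F. Ritort and P. Sollich, Adv. Phys. **52**, 219 (2003).
[2] I. Lesanovsky and J. P. Garrahan, Phys. Rev. Lett. **111**, 215305 (2013).
[3] L. Causer, I. Lesanovsky, M. C. Bañuls, and J. P. Garrahan, arXiv:2006.08673.
[4] T. Zhang and Z. Cai, arXiv:2312.04115.
[5] J. G. Rau and M. J. P. Gingras, Nat. Commun. **7**, 12234 (2016).
[6] H. Wen, Y.-X. Xiang, Q.-L. Lei, T. Pohl, Z. Bai, and Y.-Q. Ma, arXiv:2610.36661.
[7] Y. Han, X. Chen, and E. Lake, arXiv:2401.11294; C. Wang *et al.*, arXiv:2501.13930.
[8] S. Balasubramanian, S. Gopalakrishnan, A. Khudorozhkov, and E. Lake, Phys. Rev. X **14**, 021034 (2024).
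[9] P. G. de Gennes, J. Phys. (Paris) **36**, 1199 (1975).
[10] M. Randeria, J. P. Sethna, and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985).
[11] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).
[12] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).
[13] F. Martinelli, *Lectures on Glauber Dynamics for Discrete Spin Models*, Lecture Notes in Math. **1717** (Springer, 1999).
[14] T. Hanaka *et al.*, arXiv:1803.06074.
[15] N. Chiba and T. Nishizeki, SIAM J. Comput. **14**, 210 (1985).
[16] P. Mazur, Physica **43**, 533 (1969).

## End Matter

*Beyond strong dephasing.*— The slow tail does not depend on adiabatic elimination. On the span of the trees, consider

$$\hat H=\frac\Omega2\sum_j\delta_{\hat q_j,1}\hat\sigma_j^x+\hat U,$$

where $\hat U$ is any diagonal interaction. Add dephasing with jump operators $\sqrt\gamma\,\hat n_j$, for any $\gamma\ge0$. Let $\mathcal L$ be the Heisenberg-picture generator and set $\langle A,B\rangle=\mathrm{Tr}(A^\dagger B)/D$. Then $\mathrm{Re}\langle O,\mathcal LO\rangle\le0$ for every operator $O$.

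We use an approximate form of Mazur's argument [16]. The connected autocorrelation in the maximally mixed state, averaged over a physical time $\theta$, is

$$\delta A_\theta=\frac4\theta\int_0^\infty e^{-t/\theta}\langle\phi,e^{t\mathcal L}\phi\rangle\,dt=4\langle\phi,O\rangle\ge4\|O\|^2,\qquad O=(1-\theta\mathcal L)^{-1}\phi.$$

Translate the wall so that it passes through $j$, and regard $\chi$ as a projector. It commutes with $\hat U$ and is unaffected by dephasing. Hence $\mathcal L^\dagger\chi=-i[\hat H,\chi]$, which is orthogonal to $\chi$. Equation (5) gives $\|[\hat H,\chi]\|^2\le\Omega^2\pi(\mathcal S_r)/Z_r$.

Now $\pi(\mathcal S_r)/4\le\langle\chi,\phi\rangle=\langle(1-\theta\mathcal L^\dagger)\chi,O\rangle$, and the Cauchy-Schwarz inequality yields

$$\delta A_\theta\ge\frac{\pi(\mathcal S_r)}{4(1+\Omega^2\theta^2/Z_r)}.\tag{13}$$

Choosing $r$ as before, we find $\delta A_\theta\ge e^{-C\sqrt{\ln\Omega\theta}}$ for $2\le\Omega\theta\le D^{1/4}e^{-CL}$. The bound is uniform in $\gamma$ and $\hat U$.

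*The physical realization.*— All our bounds assume the hard constraint. Spontaneous decay and off-resonant flips can cut a wall at any of its $16r-3$ sites. In an experiment, they limit the trap mechanism to times shorter than the inverse total rate of these processes.

## Supplemental Material

This Supplemental Material proves Eqs. (7) and (10). Section I estimates the entropy and weight of a trap. Section II shows that a tree can always be extended into an adjacent empty region after a local change. Section III uses this fact to connect all trees by paths of low congestion. A *move* means a flip or a swap.

### I. Statistical Weight of the Traps

#### A. Pocket entropy

Form a comb from the gate and the pocket sites with $|x|\le r-3$ that have $y=1$ or $x\equiv0\pmod3$. Consider the sites with

$$d\le r-3,\qquad d\equiv r-3\!\!\pmod2,\qquad x\not\equiv0\!\!\pmod3,\qquad y\notin\{0,1,2\}.$$

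They are mutually nonadjacent, and each has exactly one neighbor in the comb. Any subset of them can be added, so $\log_2Z_r\ge\frac23r^2-O(r)$.

For $r=30$, the first two conditions leave 784 sites. The third removes 262 and the fourth removes 54 more, leaving 468.

#### B. Inserting a wall

Let $T$ be a tree containing the midpoint of $W_r$. There are $\rho D$ such trees. We turn $T$ into an element of $\mathcal S_r$ by changes inside a fixed set of $O(r)$ sites. This map is at most $2^{O(r)}$-to-one, which proves $\pi(\mathcal S_r)\ge e^{-Cr}$.

A *fence* is a simple lattice polygon that separates a kept side from a cleared side. Its sides have length at least 10, and nonconsecutive sides are at least 10 apart. We require every corner that points into the kept side to be empty in $T$.

We place one fence just inside each pocket and keep its interior. For $r\le L/4$, we place a third just outside the $45^\circ$ rectangle circumscribing $W_r$ and keep its exterior. This rectangle spans $3r+O(1)$ rows and columns, so it fits on the torus. All fences stay at least 10 away from $W_r$ and within $O(1)$ of the shapes they follow.

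Such fences exist because every plaquette contains an empty site:

- Along each diagonal side, place plaquettes at steps $(\pm20,\pm20)$ and select an empty site in each. Join consecutive selected sites by L-shaped paths whose elbows point to the cleared side.
- At an apex of an inner fence, use a U-shaped path. Both of its corners point to the cleared side.
- At an apex of the outer fence, we need two empty sites in a common row or column. Three plaquettes aligned in that direction, 20 apart, contain such a pair.

The cleared region, including the fences, lies in a fixed set of $O(r)$ sites. For $r=r_*$ this holds without a third fence.

Erase $T$ in the cleared region. Each remaining component was joined in $T$ to an excited fence site. That site is not a corner, since each corner is empty or has no kept neighbor. Restore one such site for each component. A restored site has exactly one kept neighbor. Two restored sites are never adjacent, because their kept neighbors would then be adjacent and belong to one component.

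Next, excite the loop that runs parallel to each fence, one step into the cleared side. Every restored site touches its loop exactly once.

Add $W_r$ and join it to each loop by a straight path that stops at first contact. These paths run leftward from the gate, along the mirror image of that path, and leftward from $(-r,0)$. The sides of the loops are long and well separated, so each contact is a single bond. Finally, remove from each loop one site that has only its two loop neighbors. The result is a tree containing $W_r$.

### II. Local Opening of a Tree

For a tree $G$, a site is *free* if it is neither in $G$ nor adjacent to $G$. A site $b\notin G$ is a *port* in any of three cases:

1. It has exactly one neighbor in $G$.
2. It has exactly two, and one of them is a leaf $w$.
3. It has exactly two, and they are the only neighbors in $G$ of some $w\in G$.

*Opening* the port means removing $w$, if there is one, and adding $b$. This takes one flip, two flips or one swap, respectively. In each case the result is a tree, for purely local reasons. Any tree made of $b$ and previously free sites can then be attached by flips.

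*Claim.* Let $z$ be a free site that has a nonfree neighbor and lies in a connected free set of at least five sites. Then some port is adjacent to a site that is joined to $z$ by a free path of at most two steps. Opening it changes only sites within distance 5 of $z$.

*Proof.* Suppose there is no such port. The site $z$ has a free and a nonfree neighbor in perpendicular directions. Choose coordinates so that $z=(0,0)$ and $(1,0)$ are free, while $b=(0,1)$ is not. No neighbor of a free site lies in $G$.

The only possible neighbors of $b$ in $G$ are $(-1,1)$ and $(0,2)$. Since $b$ is not a port, both are in $G$ and neither is a leaf. For $(-1,1)$, this forces $(-2,1),(-1,2)\in G$. No plaquette is full, so $(-2,2)\notin G$.

If $(0,3)\in G$, then likewise $(-1,3)\notin G$, and $b$ is a port with $w=(-1,2)$. Hence $(0,3)\notin G$. As $(0,2)$ is not a leaf, $(1,2)\in G$. As $(1,1)$ is not a port, $(2,1)\in G$. Thus $(1,1)$, $(-1,0)$ and $(2,0)$ are all nonfree.

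We have obtained a rule for a free domino without adjacent ports. If one site along a long side is nonfree, then so are the other site on that side and the sites at both ends.

If $(0,-1)$ or $(1,-1)$ is nonfree, the rule shows that the free component of $z$ is the domino itself. Otherwise, apply the rule to the two vertical dominoes in $\{0,1\}\times\{-1,0\}$. The component is then that plaquette. Either way it has fewer than five sites, a contradiction. ∎

### III. Relaxation with Swaps

The strategy is to convert any tree into a standard path, while storing almost all of its local pattern as small branches along the way.

#### A. Cells and skeletons

Divide the torus into $n\times n$ nearly equal rectangular cells, with $n=\lfloor\sqrt L\rfloor$ and $\ell=L/n$. Join the cell centers by straight segments along a Hamiltonian cycle of the periodic cell grid. Call this loop the *track* $\Lambda$. Two track sites less than $\ell/2$ apart have the same distance along the track as in the lattice. Let $\Lambda_0$ be the track with one fixed site removed.

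The *band* $\mathcal B$ consists of the sites within distance 10 of $\Lambda$. The *core* $Q^\circ$ of a cell $Q$ consists of its sites farther than 10 from every other cell. Let $Q^*$ be the part of $Q^\circ$ farther than 11 from $\Lambda$. Then $|Q\setminus Q^*|=O(\ell)$.

Fix a tree $T$. A *skeleton* is a tree $X\subset T\cup\mathcal B$. A cell is *bad* for $X$ if $T$ meets $Q^*$ but $X$ misses $Q^\circ$.

#### B. Storing the pattern of a cell

*Claim.* If $Q$ is not bad for $X$, a sequence of $\ell^{O(1)}$ moves produces a pattern in $Q$ that determines $T\cap Q$ up to $e^{O(\ell^{1.9}\ln\ell)}$ possibilities. The moves change only sites within distance 5 of $Q^\circ$ and depend only on $X\cap Q$ and $T\cap Q$.

We call this sequence *dressing* the cell. It uses only flips and port openings, so different cells can be dressed and undressed independently.

*Proof.* If $T$ misses $Q^*$, nothing needs to be done. Otherwise, add sites of $T\cap Q^*$ by flips for as long as possible, and call the current tree $G$. All choices are made by fixed rules.

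Every unused nonfree site of $T\cap Q^*$ has at least two neighbors in $G\cap Q\setminus\mathcal B$. This set lies in $T$. It has $O(\ell)$ components, because $G$ is connected and $O(\ell)$ bonds leave $Q\setminus\mathcal B$. Adding the unused nonfree sites one by one stays inside $T$, so each addition merges components. There are thus $O(\ell)$ such sites, and we discard them.

The other unused sites of $T\cap Q^*$ are free. We call their components *floats*. Each float is all of $T$, or is joined in $T$ to a discarded site or to the outside of $Q^*$. Hence there are $O(\ell)$ floats.

Now repeat the following round until no float remains.

1. Discard all floats with fewer than five sites.
2. Follow an L-shaped path in $Q^\circ$ from a float toward $G\cap Q^\circ$. Let $z$ be the last free site before the first nonfree one, and open a port $b$ near $z$ by Sec. II.
3. Take a shortest path from $b$ to the float through the free sites just found. Attach it up to the first site $p$ adjacent to any float; possibly $p=b$.
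4. Let $U$ be the union of the floats adjacent to $p$, and let $m=|U|$. The site $p$ has at most three neighbors in $U$. Assign each site of $U$ to the nearest of these within $U$, breaking ties in a fixed order. The largest class is connected, has at least $m/3$ sites, and touches $p$ once. Extend this class together with $p$ to a maximal tree $Y\subset U\cup\{p\}$, and attach $Y$.
5. By maximality, each site of $U\setminus Y$ adjacent to $Y$ touches it at least twice. The graph $U\cup\{p\}$ has at most two independent loops, so there are at most two such sites. Discard them. Each has at most two further neighbors, so the rest of $U$ forms at most four floats, of total size at most $2m/3$.

After each round, $G$ still meets $Q^\circ$, and all floats are again free.

To count the rounds, let $\Psi=\sum_P|P|^{0.9}$, summed over floats. A round removes at least $m^{0.9}$ from $\Psi$ and returns at most

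$$4^{0.1}(2m/3)^{0.9}<0.8\,m^{0.9}.\tag{S1}$$

By concavity, the initial value is $\Psi=O(\ell^{0.1}\ell^{1.8})$. There are therefore $O(\ell^{1.9})$ rounds.

Each round adds $O(1)$ straight segments and removes at most one site of $G$. In total, $O(\ell^{1.9})$ sites are discarded. Thus $T\cap Q$ is recovered from the final pattern by inverting $O(\ell^{1.9})$ straight segments, counting single sites as segments. Each segment has $\ell^{O(1)}$ possible positions. ∎

#### C. Moving the skeleton

*Claim.* Suppose that the track is not entirely free with respect to $T$. Then $O(N)$ moves lead from $T$ to $\Lambda_0$ through skeletons that each have $O(1)$ bad cells.

*Proof.* Orient the track. For a subtree $R\subset T$, an *arc* is a maximal run of track sites that are free with respect to $R$. An arc is *long* if it has at least 100 sites.

For each long arc, open a port at its front end by a fixed local rule. Attach to the port a shortest path that passes through the free sites of Sec. II and runs back along the arc. Stop 20 sites short of the rear end. We call this path a *strand*.

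The front ends of different long arcs are more than 100 apart, and the 20-site margin separates each strand from the port behind it. The attachments therefore do not interfere, and they define a skeleton $X(R)$.

This skeleton meets every core. If the 300 track sites around a cell center are free, they carry a strand. Otherwise $R$ has a site on or next to them, which either survives or is replaced by a nearby port.

Passing from $T$ to $X(T)$ changes only band sites and creates no bad cell. Starting from $R=T$, we now delete one leaf at a time. We stop as soon as some arc contains all but at most $10^4$ track sites. A deletion frees only sites within distance one of the leaf, so we stop before the track is entirely free or $R$ is exhausted.

We next connect $X(R)$ to $X(R')$, where $R'=R\setminus\{x\}$. If $x$ is farther than 20 from the track, one flip suffices. Otherwise, label the track sites by their signed position relative to a track site nearest to $x$. The two skeletons agree beyond distance 150 from $x$, because only arc ends near $x$ change and short arcs have fewer than 100 sites. Apply the following two steps to both skeletons.

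*Step 1: transfer the strand behind $x$.* This step is needed only if an arc contains all positions from $-1000$ to $-300$. Let $a$ be the site at position $-500$, and let $P$ be the part of the strand behind $a$.

The set $P$ is free with respect to the tree $G$ obtained by erasing $a$ and $P$. Walk backward along the track from the loose end of $P$ to the last $G$-free site $z$. This takes between 15 and 40 steps, since the walk crosses the margin and then ends next to $R$ or the preceding strand.

Open a port at $z$. This is legal with $P$ present, because it acts only within distance 5 of $z$. Grow a shortest path from the port along the track toward $P$, leaving out the last connecting site $a'$. Then swap $a$ for $a'$, so that $P$ hangs from its rear end.

By the stopping rule for $R$, the site $z$ is far from $x$ in both directions along the track. The same moves therefore apply to both skeletons.

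*Step 2: clear the neighborhood of $x$.* Every strand that comes within distance 200 of $x$ now has its loose end within $O(1)$ track sites of $x$. Retract each such strand until none of its sites lies within that distance. If this removes the whole strand, undo its port opening.

The two resulting trees coincide with $R$ and $R'$, respectively, near $x$, and with each other elsewhere. They differ by the flip of $x$. Reversing the steps for $R'$ completes the connection. It uses $O(1)$ moves, so only $O(1)$ cells can be bad.

At the stopping point, $X(R)$ contains a stretch of track that misses only $O(1)$ sites. Prune everything else, and extend the stretch until one track site is missing. Move this gap to its fixed position by one swap or two flips. All these skeletons meet every core. ∎

#### D. Canonical paths

We now assign to each tree $T$ a path ending at the dressed skeleton $\Lambda_0$. If the track is entirely free, first join $T$ to it by a port and an L-shaped path. This changes $O(1)$ segments, and we use the enlarged tree in place of $T$.

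Dressing the skeleton $T$ itself changes nothing. For each skeleton move of Sec. III C, undress the one or two cells containing the changed sites. Make the move, and redress those cells unless they are bad.

The move remains legal while the other cells are dressed. Their dressing does not reach the neighbors of the changed sites, and it turns both the old and the new skeleton into trees.

The resulting path has length $N^{O(1)}$, and all but $O(1)$ cells are dressed at every point on it. Each tree on the path therefore determines $T$ up to

$$M=\exp\!\left[O(n^2\ell^{1.9}\ln\ell+\ell^2)\right]=\exp\!\left[O(N^{39/40}\ln N)\right]\tag{S2}$$

possibilities.

To join $T$ to another tree $T'$, first follow the path of $T$. Then replace the dressing of $\Lambda_0$ by that of $T'$, one cell at a time in a fixed order. Finally, follow the path of $T'$ backward.

In each of the first and last stages, at most $DM$ pairs $(T,T')$ pass through a given tree. For the middle stage we use the complementary encoding of Ref. [11]. Dress $\Lambda_0$ according to $T$ in the cells already replaced, and according to $T'$ in the others. This is one of the $D$ trees. Together with the current tree and the current cell, it determines $(T,T')$ up to $M^2$ possibilities.

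In total, at most $3NDM^2$ pairs pass through any tree. Applying the Cauchy-Schwarz inequality along each path gives

$$\mathrm{Var}_\pi f=\frac1{2D^2}\sum_{T,T'}[f(T)-f(T')]^2\le\frac{N^{O(1)}M^2}{D}\sum_{\text{flips, swaps}}(\nabla f)^2.\tag{S3}$$

This is Eq. (10), which completes the proof of Eq. (4).
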